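\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[scale=0.775]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\J{\mathcal{J}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\jmp}{Jmp}

\title[A short proof of the rate-independent limit]{A short proof of the rate-independent limit for a large-deviations functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonaschi and Peletier proved that the energy-dissipation functionals of a family of one-dimensional generalized gradient flows, among them the rate functionals of a birth-death process, Mosco-converge to the functional of a rate-independent system. We give a short and elementary proof of this theorem. The recovery sequence is explicit: it follows the limit curve subject to a speed limit, and one pointwise inequality bounds its cost. The two growth conditions on the dissipation potentials in the original theorem are not needed, nor is the Lipschitz continuity of the force in time.
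\end{abstract}

\maketitle

\section{Introduction}

\subsection{Variational evolution}
Gradient flows and rate-independent systems can both be described as the zero set of a functional on curves, which measures the defect in the balance of energy and dissipation. In a gradient flow the dissipation is superlinear in the velocity, and curves are absolutely continuous. In a rate-independent system it is $1$-homogeneous, curves may jump, and the functional has to put a price on each jump. One such price leads to the \emph{BV solutions} of Mielke, Rossi and Savar\'e~\cite{MRS12a}.

The same authors showed, in metric spaces, that gradient flows converge to BV solutions when the dissipation degenerates~\cite{MRS12b}. This rests on a \emph{lower} bound for the functionals. On the real line Bonaschi and Peletier added the matching \emph{upper} bound, and so obtained Mosco-convergence~\cite[Th.~4.2]{BP}. Bonaschi and Rossi~\cite{BR} later treated $\R^d$, with an upper bound for two specific families of potentials.

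The upper bound is the hard part. The proof in~\cite{BP} perturbs the time variable along the limit curve, and controls the resulting errors through two growth conditions on the potentials. This suggests a question:
\begin{quote}
\emph{Is there a recovery sequence for which these errors do not arise?}
\end{quote}
We show that there is, and that it can be written down in closed form.

\subsection{The model}
Let $E(x,t)$ be an energy on $\R\times[0,T]$, and write $\nabla E$ for its derivative in $x$. The motivating example in~\cite{BP} is a random walk on $\frac1n\mathbb Z$ that steps right and left at rates $n\alpha e^{-\beta\nabla E}$ and $n\alpha e^{\beta\nabla E}$. Its large-deviations rate functional for $n\to\infty$, divided by $\beta$, is
\begin{equation}\label{eq:Jbeta}
\J_\beta(x)=\int_0^T\Bigl(\psi_\beta(\dot x)+\psi_\beta^*\bigl(-\nabla E(x,t)\bigr)+\dot x\,\nabla E(x,t)\Bigr)\,dt,
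\end{equation}
where $\psi_\beta$ is the Legendre transform of $\psi_\beta^*(w)=2\alpha\beta^{-1}(\cosh\beta w-1)$. The rate-independent regime is $\alpha=e^{-\beta A}$ and $\beta\to\infty$, with $A>0$ fixed. In this regime
\begin{equation}\label{eq:cosh}
\psi_\beta^*(w)=\beta^{-1}e^{\beta(|w|-A)}\bigl(1-e^{-\beta|w|}\bigr)^2
\ \longrightarrow\
\psi_{RI}^*(w):=\begin{cases}0&\text{if }|w|\le A,\\ +\infty&\text{if }|w|>A.\end{cases}
\end{equation}

\subsection{Heuristics}
A curve $x$ of finite limiting cost satisfies $|\nabla E(x(t),t)|\le A$ for almost all $t$. Its absolutely continuous approximations need some time to cross each jump, and so they fall behind. If they then follow $x$ with a delay, they may move slowly through points where the force slightly exceeds $A$. By~\eqref{eq:cosh} this can be very expensive.

The remedy is not to keep the delay. At a force $F>A$, the speed $V=(\psi_\beta^*)'(F)$ gives equality in Young's inequality, so that travelling at this speed costs $F$ per unit length. Moreover, $V\to\infty$ as $\beta\to\infty$. We treat $V$ as a speed limit, and we construct a curve that obeys one rule:
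\begin{quote}
\emph{At almost every time, either be at $x(t)$, or move at exactly the speed limit.}
\end{quote}
In the first case the force is at most $A$, and in the second the cost is known. There is no third case to estimate.

\subsection{Results}
\begin{statement}[Rate-independent limit]\label{st:main}
Let $E$ be of class $C^1$, and let $\psi_\beta^*$ be any even convex $C^1$ functions that converge pointwise to $\psi_{RI}^*$. Then $\J_\beta$ Mosco-converges to the functional $\J_{RI}$ whose zeros are the BV solutions.
\end{statement}

The precise version, which includes compactness, is Theorem~\ref{thm:main}. It contains the main result of~\cite{BP}, under fewer hypotheses. The proof uses only Young's inequality, Helly's selection theorem, and standard facts on integration and on functions of bounded variation.

Several ingredients are not new. Parametrization by arclength is standard in this field since~\cite{EM06}. The inequality~\eqref{eq:young} below and the choice of the Young-optimal speed, at a force slightly above $A$, are taken from~\cite{BP}. Bounding an action from below by the increment of a primitive is the Modica--Mortola device~\cite{Mod87}. The infimum in Lemma~\ref{lem:limit} is a one-sided Lipschitz envelope, familiar from Skorokhod's reflection problem~\cite{Sko61} and as the output of a queue with constant service rate~\cite{LBT01}. Our contribution is to build the recovery sequence from this envelope.

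\subsection{Outline}
Section~\ref{sec:setting} defines the functionals and rewrites them in a convenient form. Section~\ref{sec:limit} states and proves the theorem. In Section~\ref{sec:discussion} we compare the proof with the original one and show that the remaining hypothesis is sharp.

\section{Gradient Flows \& Rate-independent Systems}\label{sec:setting}

Throughout, $A,T>0$ are fixed, $E\in C^1(\R\times[0,T])$, and $\beta$ tends to infinity along a sequence.

\subsection{Curves of bounded variation}
We use the setting of~\cite[Sec.~4.1]{BP}. Curves $x\in BV([0,T])$ are defined at every point, and $\var(x)$ is their pointwise variation on $[0,T]$. We set $x(0_-):=x(0)$ and $x(T_+):=x(T)$. The set $J_x$ of discontinuities is at most countable, and
\begin{equation}\label{eq:var}
\var(x)=\int_0^T|\dot x|\,dt+\int_0^Td|Cx|+\sum_{t\in J_x}\bigl(|x(t)-x(t_-)|+|x(t_+)-x(t)|\bigr),
\end{equation}
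where $\dot x$ and $Cx$ are the absolutely continuous and Cantor parts of the derivative.

A sequence $x_\beta$ converges \emph{weakly} to $x$ if $x_\beta(t)\to x(t)$ for every $t\in[0,T]$ and $\var(x_\beta)$ is bounded. In that case $\var(x)\le\liminf\var(x_\beta)$. It converges \emph{strictly} if in addition $\var(x_\beta)\to\var(x)$. Helly's theorem~\cite[Ch.~VIII]{Nat55} states that a sequence with $|x_\beta(0)|+\var(x_\beta)$ bounded has a weakly convergent subsequence.

\subsection{Generalized gradient flows}
Given a pair $\psi_\beta$, $\psi_\beta^*$ of even Legendre-dual potentials, we define $\J_\beta$ by~\eqref{eq:Jbeta} on $AC(0,T)$, and as $+\infty$ on the rest of $BV([0,T])$. By the chain rule $\J_\beta=\D_\beta+\W$, where
\begin{align*}
\D_\beta(x)&:=\int_0^T\Bigl(\psi_\beta(\dot x)+\psi_\beta^*\bigl(\nabla E(x,t)\bigr)\Bigr)\,dt\qquad(+\infty\text{ if }x\notin AC(0,T)),\\
\W(x)&:=E(x(T),T)-E(x(0),0)-\int_0^T\partial_tE(x(t),t)\,dt .
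\end{align*}
Weakly convergent sequences are uniformly bounded. Hence $\W$ is continuous along them, by dominated convergence.

\subsection{Rate-independent systems}
The cost of a jump from $y_0$ to $y_1$ at time $t$ is
\[
\Delta_t(y_0,y_1):=\inf\Bigl\{\int_0^1\bigl(A\vee|\nabla E(z(r),t)|\bigr)|\dot z(r)|\,dr\ :\ z\in AC(0,1),\ z(0)=y_0,\ z(1)=y_1\Bigr\},
\]
and $\jmp_E(x):=\sum_{t\in J_x}\bigl[\Delta_t(x(t_-),x(t))+\Delta_t(x(t),x(t_+))\bigr]$.

\begin{definition}[The limit functional]
For $x\in BV([0,T])$ let $\J_{RI}(x):=\D_{RI}(x)+\W(x)$, where
\[
\D_{RI}(x):=\int_0^T\Bigl(A|\dot x|+\psi_{RI}^*\bigl(-\nabla E(x,t)\bigr)\Bigr)\,dt+A\int_0^Td|Cx|+\jmp_E(x).
\]
\end{definition}

In one dimension the jump cost is explicit. For continuous $g\ge0$ and $z\in AC(a,b)$, the chain rule for a primitive of $g$ gives
\begin{equation}\label{eq:primitive}
\int_a^b g(z)|\dot z|\,dt\ \ge\ \Bigl|\int_{z(a)}^{z(b)}g(y)\,dy\Bigr|,
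\end{equation}
with equality for affine $z$. Introduce the \emph{excess force}
\[
f(y,t):=\bigl(|\nabla E(y,t)|-A\bigr)_+,\qquad\text{so that}\qquad A\vee|\nabla E|=A+f.
\]
Then $\Delta_t(y_0,y_1)=A|y_1-y_0|+|\int_{y_0}^{y_1}f(y,t)\,dy|$. Call $x$ \emph{stable} if $f(x(t),t)=0$ for almost every $t$. If $x$ is not stable then $\D_{RI}(x)=+\infty$. If $x$ is stable, then by~\eqref{eq:var}
\begin{equation}\label{eq:DRI}
\D_{RI}(x)=A\var(x)+\sum_{t\in J_x}\biggl(\Bigl|\int_{x(t_-)}^{x(t)}f(y,t)\,dy\Bigr|+\Bigl|\int_{x(t)}^{x(t_+)}f(y,t)\,dy\Bigr|\biggr).
\end{equation}

\section{Rate-independent Limit}\label{sec:limit}

\subsection{Assumptions and the main result}
We assume the following.
\begin{itemize}
\item[A.] $\psi_\beta^*:\R\to\R$ is even, convex and $C^1$, and $\psi_\beta$ is its Legendre transform.
\item[B.] $\psi_\beta^*\to\psi_{RI}^*$ pointwise on $\R$.
\end{itemize}
Both hold for the potential~\eqref{eq:cosh}, and for the vanishing-viscosity potential $\psi_\beta^*(w)=\beta(|w|-A)_+^2$.

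\begin{theorem}[Mosco-convergence and compactness]\label{thm:main}
Let $E\in C^1(\R\times[0,T])$, and assume A and B. Then $\J_\beta$ Mosco-converges to $\J_{RI}$ in the weak-strict topology of $BV([0,T])$, that is:
\begin{enumerate}
\item if $x_\beta\to x$ weakly, then $\liminf\J_\beta(x_\beta)\ge\J_{RI}(x)$;
\item for each $x\in BV([0,T])$ there exist $x_\beta\to x$ strictly with $\limsup\J_\beta(x_\beta)\le\J_{RI}(x)$.
\end{enumerate}
Moreover, if $E\ge0$, and if $\J_\beta(x_\beta)$, $|x_\beta(0)|$ and $\int_0^T\partial_tE(x_\beta(t),t)\,dt$ are bounded from above, then $\{x_\beta\}$ has a weakly convergent subsequence.
\end{theorem}

\begin{remark}
Theorem~4.2 of~\cite{BP} has the same conclusions. Its hypotheses include ours, and it also requires $\nabla E$ to be bounded and Lipschitz continuous in $t$, the potentials $\psi_\beta$ to be $C^1$, and $(\psi_\beta^*)'$ to satisfy two growth conditions, called C and D there.
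\end{remark}

Since $\W$ is weakly continuous, it suffices to prove (1) and (2) for $\D_\beta$ and $\D_{RI}$. Subtracting the constant $\psi_\beta^*(0)\to0$ from $\psi_\beta^*$ and adding it to $\psi_\beta$ affects neither $\D_\beta$ nor the assumptions. We may therefore assume that both potentials vanish at $0$. They are then non-negative, and non-decreasing on $[0,\infty)$. We use three consequences of convexity:
\begin{align}
\psi_\beta(v)+\psi_\beta^*(w)&\ge(A\vee|w|)\,|v|-\psi_\beta^*(A)&&\text{for all }v,w,\label{eq:young}\\
\psi_\beta(v)+\psi_\beta^*(w)&=vw&&\text{if }v=(\psi_\beta^*)'(w),\label{eq:fenchel}\\
(\psi_\beta^*)'(w)&\ge\psi_\beta^*(w)/w\to\infty&&\text{if }w>A.\label{eq:fast}
\end{align}
The first is Young's inequality for $|v|$ and $A\vee|w|$, combined with $\psi_\beta^*(A\vee|w|)\le\psi_\beta^*(A)+\psi_\beta^*(w)$.

\subsection{Proof of compactness and the lower bound}
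Integrating~\eqref{eq:young}, we find for every $z\in AC(0,T)$
\begin{equation}\label{eq:lower}
\D_\beta(z)\ge A\var(z)+\int_0^Tf(z,t)|\dot z|\,dt-T\psi_\beta^*(A),
\end{equation}
and the last term tends to zero by B.

\begin{proof}[Proof of compactness]
By the hypotheses $\W(x_\beta)$ is bounded from below, so that $\D_\beta(x_\beta)$ is bounded. Then $\var(x_\beta)$ is bounded by~\eqref{eq:lower}, and Helly's theorem applies.
\end{proof}

\begin{proof}[Proof of the lim-inf inequality]
Passing to a subsequence, we may assume that $\D_\beta(x_\beta)$ is bounded and converges. If $|\nabla E(x(t),t)|>A$, then $\psi_\beta^*(\nabla E(x_\beta(t),t))\to\infty$, by B and monotonicity. By Fatou's lemma such $t$ form a null set, so $x$ is stable.

For $I=[a,b]\subset[0,T]$, let $f_I(y):=\min_{t\in I}f(y,t)$. By~\eqref{eq:primitive},
\[
\int_If(x_\beta,t)|\dot x_\beta|\,dt\ \ge\ \Bigl|\int_{x_\beta(a)}^{x_\beta(b)}f_I(y)\,dy\Bigr|\ \longrightarrow\ \Bigl|\int_{x(a)}^{x(b)}f_I(y)\,dy\Bigr| .
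\]
Fix a finite set $J\subset J_x$. For small $h>0$ the intervals $[t-h,t]$ and $[t,t+h]$, with $t\in J$ and intersected with $[0,T]$, have disjoint interiors. Summing over these intervals, we obtain from~\eqref{eq:lower}
\[
\lim_{\beta\to\infty}\D_\beta(x_\beta)\ge A\var(x)+\sum_{I=[a,b]}\Bigl|\int_{x(a)}^{x(b)}f_I(y)\,dy\Bigr| .
\]
As $h\to0$ we have $x(t\pm h)\to x(t_\pm)$, and $f_I\to f(\cdot,t)$ locally uniformly. The right-hand side therefore tends to that of~\eqref{eq:DRI}, with $J$ in place of $J_x$. Now take the supremum over $J$.
\end{proof}

\subsection{Proof of the lim-sup inequality}
The following lemma implements the rule from the introduction, for a speed limit equal to one.

\begin{lemma}[Speed limit]\label{lem:limit}
Let $U:[a,b]\to\R$ be non-decreasing, with $U(b)-U(a)\le b-a$. Then
\[
u(t):=\max\Bigl\{\,\inf_{a\le r\le t}\bigl[U(r)+t-r\bigr],\ \ U(b)-(b-t)\Bigr\}
\]
is non-decreasing and $1$-Lipschitz, equals $U$ at $a$ and $b$, and satisfies $\dot u=1$ a.e.\ on $\{u\ne U\}$.
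\end{lemma}

\begin{proof}
Write $u=\max\{u_1,u_2\}$, in the order above. Clearly $u_1\le U$. Splitting the infimum for $u_1(t+h)$ at $r=t$, and using that $U$ is non-decreasing, we find for $h>0$
\begin{equation}\label{eq:split}
\min\{u_1(t)+h,\ U(t)\}\le u_1(t+h)\le u_1(t)+h .
\end{equation}
Hence $u_1$ is non-decreasing and $1$-Lipschitz, and so is $u$. The end values follow from $u_2(a)\le U(a)=u_1(a)$ and $u_1(b)\le U(b)=u_2(b)$. If $u(t)\neq U(t)$, then either $u(t)=u_2(t)$ or $u(t)=u_1(t)<U(t)$. In both cases $u(t+h)\ge u(t)+h$ for small $h>0$, in the second case by~\eqref{eq:split}. So $u$ has right derivative $1$ at $t$.
\end{proof}

\begin{proof}[Proof of the lim-sup inequality]
If $x$ is not stable we take $x_\beta=x$. Assume therefore that $x$ is stable.

\medskip
\textit{Arclength.}
Let $\sigma(t)$ be the variation of $x$ on $[0,t]$, and $S:=\sigma(T)=\var(x)$. Since $|x(t)-x(t')|\le|\sigma(t)-\sigma(t')|$, there is a bounded $1$-Lipschitz function $\gamma:\R\to\R$ with $x=\gamma\circ\sigma$. We have $|\sigma(t_\pm)-\sigma(t)|=|x(t_\pm)-x(t)|$. So $\sigma$ is continuous outside $J_x$, and $\gamma$ maps the interval between $\sigma(t)$ and $\sigma(t_\pm)$ isometrically onto the interval between $x(t)$ and $x(t_\pm)$. With $\tau(s):=\inf\{t\in[0,T]:\sigma(t)\ge s\}$, we claim that
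\begin{equation}\label{eq:arc}
\D_{RI}(x)=\int_0^S\bigl[A+f(\gamma(s),\tau(s))\bigr]\,ds .
\end{equation}
Indeed, $t=\tau(s)$ satisfies $\sigma(t_-)\le s\le\sigma(t_+)$. If $t\notin J_x$, then $\gamma(s)=x(t)$, and $f(x(t),t)=0$ because $x$ is stable and continuous at $t$. Thus only the intervals $(\sigma(t_-),\sigma(t_+))$ with $t\in J_x$ contribute to the integral of $f$. On such an interval $\tau=t$, and the substitution $y=\gamma(s)$ gives the corresponding term of~\eqref{eq:DRI}.

\medskip
\textit{Freezing the force.}
Enumerate $J_x$, and fix $k\ge1$. Choose a finite partition $P_k$ of $[0,T]$, of mesh at most $1/k$, whose nodes include the first $k$ points of $J_x$ (all of them if there are fewer). By uniform continuity we can take it so fine that, for every $s$, the function $f(\gamma(s),\cdot)$ oscillates by at most $1/k$ on each interval of $P_k$. For such an interval $[a,b]$ set
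\[
F(s):=A+f(\gamma(s),a)+\frac1k,\qquad s\in\R.
\]
Then
\begin{align}
F(s)&\ge|\nabla E(\gamma(s),t)|&&\text{for }s\in\R,\ t\in[a,b],\label{eq:Fbelow}\\
F(s)&\le A+f(\gamma(s),\tau(s))+\frac2k&&\text{for }\sigma(a)<s<\sigma(b),\label{eq:Fabove}
\end{align}
where the second line holds because $\tau(s)\in[a,b]$ for these $s$.

\medskip
\textit{Definition of the curve.}
By~\eqref{eq:fast} there is $\beta_k$ such that, for all $\beta\ge\beta_k$, the number $c_\beta:=(\psi_\beta^*)'(A+1/k)$ is positive and $S/c_\beta$ is smaller than the length of every interval of $P_k$. For such $\beta$, and for the interval $[a,b]$, define the speed limit and the travel time
\[
V(s):=(\psi_\beta^*)'(F(s))\ge c_\beta,\qquad\Theta(s):=\int_0^s\frac{dr}{V(r)} .
\]
Since $V$ is continuous and bounded, $\Theta$ is an increasing $C^1$ diffeomorphism of $\R$. The function $U:=\Theta\circ\sigma$ is non-decreasing, and $U(b)-U(a)\le S/c_\beta\le b-a$. With $u$ from Lemma~\ref{lem:limit}, we set on $[a,b]$
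\[
s_\beta:=\Theta^{-1}\circ u,\qquad x_\beta:=\gamma\circ s_\beta .
\]
The function $s_\beta$ is non-decreasing and Lipschitz, and it equals $\sigma$ at $a$ and $b$. The pieces therefore join to a Lipschitz curve $x_\beta$ on $[0,T]$, which equals $x$ at the nodes of $P_k$ and has $\var(x_\beta)\le S$.

\medskip
\textit{The estimate.}
Almost everywhere on $[a,b]$ we have $|\dot x_\beta|\le\dot s_\beta=\dot u\,V(s_\beta)$ and $0\le\dot u\le1$. Since $\psi_\beta$ is convex and $\psi_\beta(0)=0$,
\[
\psi_\beta(\dot x_\beta)\le\dot u\,\psi_\beta\bigl(V(s_\beta)\bigr).
\]
At almost every $t$, either $\dot u(t)=1$, or $u(t)=U(t)$ and hence $x_\beta(t)=x(t)$. Using~\eqref{eq:Fbelow} in the first case and the stability of $x$ in the second, we find
\[
\psi_\beta^*\bigl(\nabla E(x_\beta,t)\bigr)\le\dot u\,\psi_\beta^*\bigl(F(s_\beta)\bigr)+\psi_\beta^*(A).
\]
We add the two inequalities and apply~\eqref{eq:fenchel}:
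\begin{equation}\label{eq:key}
\psi_\beta(\dot x_\beta)+\psi_\beta^*\bigl(\nabla E(x_\beta,t)\bigr)\le F(s_\beta)\,\dot s_\beta+\psi_\beta^*(A).
\end{equation}
The integral of $F(s_\beta)\dot s_\beta$ over $[a,b]$ is $\int_{\sigma(a)}^{\sigma(b)}F\,ds$. Summing over the intervals of $P_k$, we deduce from~\eqref{eq:Fabove} and~\eqref{eq:arc} that
\begin{equation}\label{eq:upper}
\D_\beta(x_\beta)\le\D_{RI}(x)+\frac{2S}k+T\psi_\beta^*(A)\qquad\text{for all }\beta\ge\beta_k .
\end{equation}

\medskip
\textit{Convergence and conclusion.}
We may assume that $\beta_k$ increases strictly to infinity. For $\beta_k\le\beta<\beta_{k+1}$ let $x_\beta$ be the curve built on $P_k$, and for $\beta<\beta_1$ let $x_\beta:=x$. Then $\limsup\D_\beta(x_\beta)\le\D_{RI}(x)$ by~\eqref{eq:upper}.

If $t\in J_x$, then $t$ is eventually a node, and $x_\beta(t)=x(t)$. If $t\notin J_x$, and $[a,b]$ is an interval of $P_k$ containing $t$, then
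\[
|x_\beta(t)-x(t)|\le|s_\beta(t)-\sigma(t)|\le\sigma(b)-\sigma(a),
\]
which tends to zero since $\sigma$ is continuous at $t$. So $x_\beta\to x$ everywhere. As $\var(x_\beta)\le\var(x)$ and the variation is lower semicontinuous, the convergence is strict.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof above differs from that of~\cite{BP} in both halves.
\begin{itemize}
\item The lower bound in~\cite{BP} follows~\cite{MRS12b}. It passes to a limit measure, rescales time around each jump, extracts a limiting transition path, and applies a lower-semicontinuity lemma to it. Here these steps are replaced by~\eqref{eq:primitive}, applied on either side of finitely many jumps.
\item The upper bound in~\cite{BP} starts from a parametrization result of~\cite{MRS12a}, slows down time, and then dilates it to restore the final time. The slowing down shifts the argument of $\psi_\beta^*$, and the dilation scales the argument of $\psi_\beta$. These errors are the subject of~\cite[Lemma~4.3]{BP} and the reason for conditions C and D. Here neither error occurs, and~\eqref{eq:key} is the only estimate of the cost. Cantor parts and dense jump sets need no separate treatment.
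\end{itemize}

Condition B cannot be weakened. Assume A, normalize $\psi_\beta^*(0)=0$, and fix $w\in\R$. Take a smooth time-independent $E\ge0$ with $\nabla E=w$ on $[-1,1]$, and let $x\equiv0$, so that $\J_{RI}(x)=T\psi_{RI}^*(w)$. Any sequence that converges strictly to $x$ converges uniformly, and therefore $\J_\beta(x_\beta)\ge T\psi_\beta^*(w)+o(1)$, with equality for $x_\beta\equiv0$. Properties (1) and (2) then force $\psi_\beta^*(w)\to\psi_{RI}^*(w)$. For normalized potentials satisfying A, Mosco-convergence for all energies is thus \emph{equivalent} to B.

The argument relies on two features of the line: the straight segment is an optimal jump path, and $\psi_\beta^*$ is a monotone function of the size of the force. We make no claim about the upper bound for general potentials in $\R^d$, which is posed as an open problem in~\cite{BR}. The quadratic limit and the large-deviations principles of~\cite{BP} are separate results, and they are neither used nor reproved here.

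\end{document}
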